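\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ww}{\omega^\omega}
\newcommand{\wless}{\omega^{<\omega}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\conv}{\mathord{\downarrow}}

\title{1-Genericity and Maximal Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is a set which computes no maximal tower of recursive
sets and is not index guessable. This answers a question of Lempp, Miller,
Nies and Soskova. We also prove that some index guessable set is not
recursive in any 1-generic set. Both proofs combine $\Sigma^0_1$-density in
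Baire space \cite{CD2,Zhao} with a priority construction in which a string
is ruled out only after the computations relying on it have been replaced.
\end{abstract}

\maketitle

Lempp, Miller, Nies and Soskova \cite{LMNS} asked whether every oracle which
computes no maximal tower is index guessable. We show that the answer is no
(Corollary~\ref{cor:main}).

Maximal towers of recursive sets (Definition~\ref{def:tower}) were introduced
in \cite{LMNS} as an effective analogue of the tower number $\mathfrak t$.
It was shown there that computing one is the same as computing a maximal
almost disjoint family of recursive sets, and that every non-low set and
every nonrecursive r.e. set can do so. For the oracles which cannot, the same
paper established the implications
\begin{equation}\label{eq:chain}
\begin{split}
 &\text{recursive in a $\Delta^0_2$ 1-generic set}
   \ \Longrightarrow\ \text{index guessable}\\
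 &\qquad\Longrightarrow\ \text{computes no maximal tower}
   \ \Longrightarrow\ \text{low}.
\end{split}
\end{equation}
A low nonrecursive r.e. set shows that the last implication is strict. The
converses of the other two were left open, and the second is the question
above. We refute both. By a theorem of Slaman and Solovay \cite{SS}, the first
class in \eqref{eq:chain} consists of the oracles which give no help in
explanatory learning, so index guessability is also strictly weaker than that
property. On the positive side, the question has an affirmative answer
for oracle computations which are uniformly total
(Theorem~\ref{thm:total}).

Chong and Downey \cite{CD1,CD2} proved that a set is recursive in a 1-generic
set exactly when no r.e. set of strings is $\Sigma^0_1$-dense in it. In
\cite{CD2} they used this to put a $\Delta^0_2$ minimal degree below a
1-generic degree, which cannot itself be $\Delta^0_2$ by Chong and Jockusch
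\cite{CJ}. Recently Zhao \cite{Zhao} carried the criterion over to Baire space
and obtained a 1-generic set computing a uniformly almost everywhere
dominating function. His method is to build only the function. Each possible
obstruction is then either entered, or defeated by an r.e. set of permissible
strings. We follow this method in Theorem~\ref{thm:second}, and in
Theorem~\ref{thm:first} we build an obstruction instead. The new ingredient
is delay. An obstruction to being recursive in a 1-generic set may rule out a
string at any time. We show that if it always waits until certain computations
have reappeared elsewhere, then it cannot be used to compute a maximal tower.

The relations $\sqsubseteq$ and $\sqsubset$ denote initial segment and proper
initial segment, and $\lh(\sigma)$ is the length of $\sigma$. Oracles may be
elements of $\ww$. For $\sigma\in\wless$, the expression
$\Phi_e^\sigma(x)\conv$ means that the computation halts within $\lh(\sigma)$
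steps and consults only $\sigma$. We list the r.e. subsets of $\wless$ as
$(W_m)_{m\in\omega}$, and assume that the lengths and entries of the strings
in $W_{m,s}$ are at most $s$. A set $G\in 2^\omega$ is \emph{1-generic} if,
for each r.e. set $S$ of binary strings, $G$ has an initial segment which
either belongs to $S$ or has no extension in $S$. We write $X\subseteq^*Y$
when $X\setminus Y$ is finite.

\begin{definition}[\cite{LMNS}]\label{def:tower}
A \emph{tower} is a sequence $(T_n)_{n\in\omega}$ of recursive sets such that
$T_0=\omega$ and, for all $n$, $T_{n+1}\subseteq^*T_n$ and
$T_n\setminus T_{n+1}$ is infinite. It is \emph{maximal} if no infinite
recursive set $R$ satisfies $R\subseteq^*T_n$ for all $n$. An oracle
\emph{computes} the tower if it computes $\{\langle n,x\rangle:x\in T_n\}$.
\end{definition}

\begin{definition}[\cite{LMNS}]\label{def:guess}
An oracle $L$ is \emph{index guessable} if there is a partial
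$\emptyset'$-recursive function $\gamma$ such that, whenever $\Phi_e^L$ is a
total recursive function, $\gamma(e)$ is defined and
$\varphi_{\gamma(e)}=\Phi_e^L$.
\end{definition}

Both notions depend only on the Turing degree of the oracle.

\begin{definition}[\cite{CD1,Zhao}]\label{def:dense}
Let $f\in\ww$. A set $W\subseteq\wless$ is \emph{dense in $f$} if each initial
segment of $f$ has an extension in $W$. An infinite r.e. set
$Y\subseteq\wless$ is \emph{$\Sigma^0_1$-dense in $f$} if $Y$ contains no
initial segment of $f$, and every r.e. set dense in $f$ contains an extension
of a member of $Y$.
\end{definition}

\begin{theorem}[Chong--Downey \cite{CD2}, Zhao {\cite[Theorem~4]{Zhao}}]
\label{thm:criterion}
A function $f\in\ww$ in which no infinite r.e. set is $\Sigma^0_1$-dense is
recursive in a 1-generic set.
\end{theorem}

We also need the converse. The argument of Chong and Downey for Cantor space
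applies unchanged.

\begin{lemma}\label{lem:converse}
If $f\in\ww$ is recursive in a 1-generic set, then no infinite r.e. set is
$\Sigma^0_1$-dense in $f$.
\end{lemma}

\begin{proof}
Let $f=\Phi^G$ with $G$ 1-generic, and let $Y$ be an r.e. set containing no
initial segment of $f$. For a binary string $\rho$, regard $\Phi^\rho$ as the
finite string of values computed from $\rho$. No initial segment of $G$ lies
in the r.e. set $\{\rho:\Phi^\rho\text{ extends a member of }Y\}$, so some
$\rho_0\sqsubset G$ has no extension in it. Then
$\{\Phi^\rho:\rho_0\sqsubseteq\rho\}$ is r.e. and dense in $f$, and contains
no extension of a member of $Y$.
\end{proof}

The next theorem restates the absence of a maximal tower in terms of guessing.
The \emph{rows} of $F:\omega^2\to2$ are the functions $F(n,\cdot)$. The
equivalence of (i) and (ii) adapts arguments of \cite{LMNS}. Only that part is
used later, but (iii) shows that a counterexample to the question has to rely
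on partial computations.

\begin{theorem}\label{thm:total}
The following are equivalent for an oracle $L$.
\begin{enumerate}[label=(\roman*)]
\item $L$ computes no maximal tower.
\item If $F:\omega^2\to2$ is recursive in $L$ and all its rows are recursive,
      then there is a recursive function $h$ such that, for each $n$,
      $h(n,x)=F(n,x)$ for almost all $x$.
\item If $F:\omega^2\to2$ is recursive in $L$, then there is a partial
      $\emptyset'$-recursive function $\gamma$ such that
      $\varphi_{\gamma(n)}=F(n,\cdot)$ whenever this row is recursive.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Identify $\omega$ with the set of finite square
$0$--$1$ matrices. Let $T_n$ consist of the matrices of size at least $n$
whose first $n$ rows agree with $F$. This is a tower computed by $L$, so some
infinite recursive $R$ is almost contained in every $T_n$. Let $h(n,x)$ be the
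$(n,x)$ entry of the first matrix in $R$ of size greater than $\max\{n,x\}$.
For fixed $n$ and large $x$ this matrix lies in $T_{n+1}$, and then
$h(n,x)=F(n,x)$.

(ii)$\Rightarrow$(i). Let $L$ compute a tower $(T_n)$, and take $h$ as in (ii)
for the characteristic functions of the $T_n$. Since $T_0\cap\dots\cap T_k$ is
infinite, we can recursively choose $r_0<r_1<\cdots$ with $h(n,r_k)=1$ for all
$n\leq k$. The set $\{r_k:k\in\omega\}$ is almost contained in every $T_n$.

(ii)$\Rightarrow$(iii). Apply (ii) first to the function which is $1$ at
$(e,t)$ exactly when $\Phi_e^L(e)$ halts within $t$ steps. We get
$L'(e)=\lim_t h(e,t)$, so $L'\leq_T\emptyset'$.

Now let $F\leq_T L$. For $c=\langle n,i,d\rangle$, define a finite or infinite
sequence $0=t_0<t_1<\cdots$ by letting $t_{x+1}$ be the least $t>t_x$ such
that
\begin{equation}\label{eq:clauses}
   \varphi_{d,t}(c,t_x)\conv=F(n,x)
   \quad\text{or}\quad
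   (\forall y\leq x)\ \varphi_{i,t}(y)\conv=F(n,y).
\end{equation}
Put $X(c,t_x)=F(n,x)$, and $X(c,t)=0$ for all other $t$. Then $X\leq_T L$.

Every row of $X$ is recursive. This is clear if the sequence $(t_x)$ is finite
or if $\varphi_i=F(n,\cdot)$. Otherwise, for all large $x$ only the first
alternative in \eqref{eq:clauses} can hold. Then $F(n,x)$ is the value of
$\varphi_d(c,t_x)$, and $t_{x+1}$ is determined by its halting time. So the row
is again recursive.

Take $h$ as in (ii) for $X$, and fix $d$ with $\varphi_d=h$. Given $n$, we use
$L'$ to do the following for $i=0,1,2,\dots$, with $c=\langle n,i,d\rangle$.
Find $b$ such that $h(c,t)=X(c,t)$ for all $t\geq b$, and ask whether some
$t_x\geq b$ exists. If so, then for each $y\geq x$ we have $F(n,y)=h(c,t_y)$,
and $t_{y+1}$ exists and can be computed from $t_y$ and
$F(n,0),\dots,F(n,y)$. Thus $x$, $t_x$ and the values $F(n,y)$ for $y<x$ yield
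an index for $F(n,\cdot)$. We output it as $\gamma(n)$ and stop. If
$F(n,\cdot)=\varphi_i$, then the sequence $(t_x)$ belonging to $i$ is infinite,
so the search stops at or before $i$.

(iii)$\Rightarrow$(ii). If all rows are recursive, then $\gamma$ is total. Write
$\gamma(n)=\lim_s\gamma(n,s)$ with a recursive approximation, and let $h(n,x)$
be $\varphi_{\gamma(n,s),s}(x)$ for the least $s\geq x$ at which this is
defined.
\end{proof}

Our two constructions share a framework, which we describe next. We build
$f\in\ww$ as the limit of a recursive sequence $(f_s)$, starting from
$f_0=0^\omega$. The strings \emph{visited} by stage $s$ are the strings
$f_t\restr\ell$ with $\ell\leq t\leq s$. Some strings will be \emph{killed}, and
a string is \emph{alive} if none of its initial segments is currently killed.
To \emph{move to} $\sigma$ at stage $s$ is to put
\[
   f_{s+1}=\sigma^\frown(s+1)^\omega .
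\]
If there is no move, then $f_{s+1}=f_s$. To \emph{leave} a nonempty string
$\tau\sqsubset f_s$ is to move to $\tau\restr(\lh(\tau)-1)$. The entries of
$f_s$ are at most $s$, so after this $\tau\not\sqsubset f_{s+1}$.

The work is done by \emph{agents}, kept in a finite list. At stage $s$, the
first agent on the list which needs attention acts, and all agents behind it
are \emph{initialized}, that is, returned to their initial states. Agents may
be removed from the list, and finitely many new ones are then appended at its
end. An agent which is appended or initialized at stage $s$ receives the
\emph{base} $s+1$. Thus bases are nondecreasing along the list. Every agent will
obey the following rules, where $s$ is the current stage and $r$ is its base.
\begin{enumerate}[label=(F\arabic*)]
\item It handles only strings whose length and entries are at most $s$.
\item It moves only to alive strings extending $f_s\restr r$.
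\item It kills only strings of length greater than $r$ which are not initial
      segments of $f_s$.
\item It acts only finitely often without being initialized.
\end{enumerate}

By (F4) and induction along the list, each agent acts and is initialized only
finitely often. After its last initialization, an agent which stays on the list
acts whenever it needs attention. Only finitely many agents ever have base at
most a given number, so $f=\lim_sf_s$ exists by (F2). By (F1)--(F3), all initial
segments of $f_s$ are alive at stage $s$. Finally, the rules give the following
protection.
\begin{enumerate}[label=(P)]
\item After an agent acts at stage $s$, the agents behind it neither change the
      first $s+1$ values of the approximation nor kill a string of length at
      most $s+1$.
\end{enumerate}

Let $V_0=\omega$ and $V_{n+1}=\{\langle n,x\rangle:x\in\omega\}$. Both
constructions have an agent $R_{e,n,j}$, appended at stage
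$\langle e,n,j\rangle$, which tries to make $\Phi_e^f$ differ from $\varphi_j$ on
$V_n$. In its initial state, with base $r$, it needs attention if there are
visited alive strings $\rho_0,\rho_1$ extending $f_s\restr r$ and a number
$x\in V_n$ with
\[
   \Phi_e^{\rho_0}(x)\conv\neq\Phi_e^{\rho_1}(x)\conv .
\]
It acts by recording $\rho_0,\rho_1,x$. It needs attention once more if
$\varphi_{j,s}(x)\conv$, and then moves to a string $\rho_i$ with
$\Phi_e^{\rho_i}(x)\neq\varphi_j(x)$. This obeys (F2): unless the agent has been
initialized, $f_s\restr r$ is unchanged, and $\rho_i$ is still alive by (P).

Both constructions also have \emph{watchers}. A watcher is given by an index $e$
and a bound $b(s)\in\omega\cup\{\infty\}$ which is known at the start of stage
$s$. It defines strings $\sigma_0,\sigma_1,\dots$ as follows. Suppose that exactly
$k$ of them are defined at the start of a stage $s\geq e$. Before any agent acts,
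it considers $\sigma=f_s\restr\min\{s,b(s)\}$. If $\lh(\sigma)>k$ and
$\Phi_e^\sigma(x)\conv$ for all $x\leq k$, it puts $\sigma_k=\sigma$. A watcher
\emph{holds} the string it defined last. It is \emph{good} if $b(s)\to\infty$
and, for almost all $k$, if $\sigma_{k+1}$ is defined at stage $s$ then
$\sigma_k$ is alive at the start of stage $s$.

\begin{lemma}\label{lem:watcher}
Consider a good watcher with index $e$, and suppose that $\Phi_e^f$ is total. Then
every $\sigma_k$ is defined, and each initial segment of $f$ is extended by almost
all $\sigma_k$. If $\Phi_e^f$ agrees on $V_n$ with a recursive function, then for
almost all $k$,
\[
   (\forall x\in V_n)\bigl(x\leq k\Rightarrow
   \Phi_e^{\sigma_k}(x)=\Phi_e^f(x)\bigr).
\]
\end{lemma}

\begin{proof}
The first assertion holds because $f_s\to f$, $b(s)\to\infty$ and
$\lh(\sigma_k)>k$. Suppose that $\varphi_j$ is total and agrees with $\Phi_e^f$ on
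$V_n$, and let $r$ be the final base of $R_{e,n,j}$. If this agent acted after its
last initialization, it would go on to move to some $\rho_i$. By (P) we would have
$\rho_i\sqsubset f$, and hence $\Phi_e^f(x)\neq\varphi_j(x)$ for some $x\in V_n$.
So it never needs attention after its last initialization.

For large $k$, at the stage when $\sigma_{k+1}$ is defined, both $\sigma_k$ and
$\sigma_{k+1}$ are visited, are alive, and extend $f\restr r$. They therefore give
the same value at every $x\in V_n$ with $x\leq k$. Thus for large $k$ and such $x$,
the value $\Phi_e^{\sigma_{k'}}(x)$ is the same for all $k'\geq k$. For large $k'$
it equals $\Phi_e^f(x)$.
\end{proof}

\begin{theorem}\label{thm:first}
There is an index guessable $\Delta^0_2$ function which is not recursive in any
1-generic set.
\end{theorem}

\begin{proof}
We use one watcher for each index $e$, with $b(s)=\infty$. Call a string
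\emph{$m$-blocked} if a watcher with index less than $m$ holds an extension of it.
Besides the agents $R_{e,n,j}$, there is an agent $Q_m$, appended at stage $m$,
whose task is to kill a member of $W_m$.

The agent $Q_m$ keeps a finite set of \emph{marked} strings, which is empty in its
initial state. Let $p$ be its base if nothing is marked, and otherwise let $p=t+1$,
where $t$ is the last stage at which it marked a string. Until it has finished, it
needs attention at stage $s$ in the following two cases.

\smallskip
\noindent\emph{Case 1.}
Some marked string is not $m$-blocked. Then $Q_m$ kills this string and finishes.

\smallskip
\noindent\emph{Case 2.}
All marked strings are $m$-blocked, and some $\tau\in W_{m,s}$ has $\lh(\tau)>p$.
Then $Q_m$ marks $\tau$, and leaves $\tau$ if $\tau\sqsubset f_s$.

\smallskip
We check the rules. Suppose that $\tau$ is marked at stage $t$. Then
$\tau\not\sqsubset f_{t+1}$. By (P) and the choice of $p$, the approximation does not
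return to $\tau$ unless $Q_m$ is initialized. This gives (F3). It also shows that,
while $\tau$ is marked, any extension of $\tau$ held by a watcher was defined by stage
$t$. Such an extension has length at most $t$, so it extends no string marked later.
Hence a watcher blocks at most one marked string at a time, and Case 2 applies only
when at most $m$ strings are marked. This gives (F4). Rules (F1) and (F2) are immediate.

Let $Y$ be the set of all killed strings. It is r.e. and contains no initial segment
of $f$. If $W_m$ is dense in $f$, then it has arbitrarily long members, so $Q_m$ needs
attention until it finishes. Therefore $W_m\cap Y\neq\emptyset$. Applying this to the
sets $\{\sigma:\lh(\sigma)\geq k\}$ shows that $Y$ is infinite. So $Y$ is
$\Sigma^0_1$-dense in $f$, and by Lemma~\ref{lem:converse}, $f$ is not recursive in a
1-generic set.

It remains to show that $f$ is index guessable. An initial segment of the string held
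by the watcher with index $e$ can be killed only by an agent $Q_m$ with $m\leq e$.
These agents act finitely often, so this watcher is good. Given $e$, use $\emptyset'$
to search for a number $k_0$ such that there are no $k\geq k_0$ and $x\leq k$ for which
$\sigma_{k+1}$ is defined and $\Phi_e^{\sigma_k}(x)\neq\Phi_e^{\sigma_{k+1}}(x)$. This
is a $\Pi^0_1$ condition on $e$ and $k_0$. If $k_0$ is found, let $\gamma(e)$ be an
index for the partial recursive function
\[
   x\longmapsto\Phi_e^{\sigma_{\max\{x,k_0\}}}(x).
\]
Suppose that $\Phi_e^f$ is total and recursive. By Lemma~\ref{lem:watcher} with $n=0$,
the search succeeds and all $\sigma_k$ are defined. The value $\Phi_e^{\sigma_k}(x)$ is
constant for $k\geq\max\{x,k_0\}$, and so it equals $\Phi_e^f(x)$. Thus
$\varphi_{\gamma(e)}=\Phi_e^f$.
\end{proof}

In the next construction, killed strings are used against index guessability. We set a
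computation to $0$ above a string $\tau$ and wait for this value to be guessed. We then
leave $\tau$, wait for the watchers to follow, kill $\tau$, and set the computation to
$1$ everywhere else. A watcher of a total function has to follow, whereas our own
computation can afford to stay undefined in the meantime.

\begin{theorem}\label{thm:second}
There is a $\Delta^0_2$ function which is recursive in a 1-generic set, computes no
maximal tower, and is not index guessable.
\end{theorem}

\begin{proof}
Fix a uniformly recursive list $(\gamma_g)_{g\in\omega}$ of total functions such that
each partial $\emptyset'$-recursive function agrees on its domain with
$e\mapsto\lim_s\gamma_g(e,s)$ for some $g$. The task of defeating $\gamma_g$ is given to
\emph{team $g$}, which is started at stage $g$.

\smallskip
\noindent\emph{The watchers.}
We define numbers $N_g$ by recursion. For each $e$ and each
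\[
   v\in\prod_{g<e}\bigl(\{0,\dots,N_g\}\cup\{*\}\bigr)
\]
there is a watcher $(e,v)$ with index $e$, and $N_g$ is the number of watchers with index
at most $g$. Call a string \emph{$g$-blocked} if one of these $N_g$ watchers holds an
extension of it. The bounds of the watchers are given below.

\smallskip
\noindent\emph{The teams.}
At each stage, team $g$ consists of \emph{modules} of depths $0,\dots,d$ for some
$d\leq N_g$. It starts with one module, of depth $0$. Each module has a binary string
$\xi$, initially empty, and one current \emph{job}. A job is an agent, appended to the list
when it is created. When a module is discarded, its job is removed from the list.

Each module also builds its own functional $\Delta$, partly by making \emph{declarations}
of the form $\eta\sqsubset\Delta^\tau$. To compute $\Delta^Z(y)$, run the construction until
either $\lh(\xi)>y$, or a declaration $\eta\sqsubset\Delta^\tau$ is made with
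$\tau\sqsubset Z$ and $\lh(\eta)>y$. Output $\xi(y)$ or $\eta(y)$, whichever appears first.
By the recursion theorem, a module knows an index $a$ with $\Phi_a=\Delta$.

A job of team $g$ is initially \emph{idle}. At stage $s$ it behaves as follows.
\begin{enumerate}[label=(J\arabic*)]
\item An idle job needs attention if $s$ exceeds its base. It chooses $\tau=f_s\restr s$ and
      $x=\lh(\xi)$, and becomes \emph{waiting}. At each stage $t$ at which the job is waiting,
      the module declares $\xi^\frown0^t\sqsubset\Delta^\tau$.
\item A waiting job needs attention if $\varphi_{\gamma_g(a,s),s}(x)\conv=0$. It leaves $\tau$
      and becomes \emph{pending}. If the depth of its module is less than $N_g$, a new module
      of the next depth is created, with a new job.
\item A pending job needs attention if $\tau$ is not $g$-blocked. It kills $\tau$ on behalf of
      team $g$ and replaces $\xi$ by $\xi^\frown1$. The job is now \emph{completed} and is
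      removed from the list. All deeper modules of the team are discarded, and a new job is
      created for this module.
\item If a waiting or pending job is initialized, then $\xi$ is replaced by $\xi^\frown0^s$,
      all deeper modules of the team are discarded, and the job becomes idle.
\end{enumerate}
By (P), we have $\tau\sqsubset f_s$ while the job is waiting, and $\tau\not\sqsubset f_s$ while
it is pending. So jobs obey (F1)--(F4).

Let $\lambda_{g,d}(s)$ be the stage of creation of the job which team $g$ has at depth $d$ at
the start of stage $s$, or $0$ if there is none. The bound of the watcher $(e,v)$ is
\[
   b_{e,v}(s)=\min\{\lambda_{g,v(g)}(s):g<e\text{ and }v(g)\neq *\},
\]
where $\min\emptyset=\infty$.

\smallskip
\noindent\emph{The density agents.}
For each $m$ there is an agent $P_m$, appended at stage $m$. In its initial state, with base
$r$, it needs attention at stage $s$ if some visited string $\sigma$ extends both $f_s\restr r$
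and a member of $W_{m,s}$, and no initial segment of $\sigma$ is currently killed by a team
$g<m$. It acts by \emph{restarting} every team $g\geq m$ started so far, and then moving to
$\sigma$. To restart a team is to discard all its modules, revoke all its kills, and give it a
new module of depth $0$. The string $\sigma$ is then alive, so (F2) holds. The agent $P_m$ does
not act again unless it is initialized.

Together with the agents $R_{e,n,j}$, this completes the construction.

\smallskip
\noindent\emph{The outcomes of the teams.}
Team $g$ is restarted only by the agents $P_m$ with $m\leq g$, and hence only finitely often. If
it creates finitely many jobs, put $u(g)=*$. Such a team eventually stops changing. Otherwise let
$u(g)$ be the least depth $d$ at which it creates infinitely many jobs. In this case the jobs of
smaller depth eventually stop acting and being initialized. From then on the module of depth $d$
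is never discarded. It completes infinitely many jobs, and $\lambda_{g,d}(s)\to\infty$.

In this second case, for all large $s$, a string killed by team $g$ at a stage $t\geq s$ is killed
by a job of depth at least $d$. That job was created no earlier than stage $\lambda_{g,d}(s)$, so
by (F3) the string is longer than $\lambda_{g,d}(s)$. Write $b_e=b_{e,u\restr e}$. Recalling that
the initial segments of $f_s$ are alive at stage $s$, we obtain for every $e$:
\begin{enumerate}[label=(S)]
\item $b_e(s)\to\infty$, and for all large $s$, no initial segment of
      $f_s\restr\min\{s,b_e(s)\}$ is killed by a team $g<e$ at stage $s$ or at any later stage,
      nor does any earlier such kill remain in force.
\end{enumerate}

\smallskip
\noindent\emph{The function $f$ is not index guessable.}
Fix $g$, and consider a module of team $g$ which is never discarded. Its kills are never revoked,
so $f$ extends none of the strings it kills. Therefore a declaration of this module with
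$\tau\sqsubset f$ was not followed by the killing of $\tau$. Either the job was initialized, and
then the declaration agrees with all later values of $\xi$ by (J4), or the job remains waiting
forever. Note that a job which remains pending forever has $\tau\not\sqsubset f$, by (P).

Suppose first that $u(g)=d\neq*$, and take the final module of depth $d$. Then $\Delta^f$ is the
union of the successive strings $\xi$, and so it is total and recursive. Each completed job provides
a stage $s$ and a number $x$ with
\[
   \varphi_{\gamma_g(a,s)}(x)=0\quad\text{and}\quad\Delta^f(x)=1,
\]
and these stages are unbounded. So $\gamma_g(a,s)$ does not converge to an index for $\Delta^f$.

Suppose next that $u(g)=*$, and consider the final modules of the team. None of their jobs remains
idle, and every module except the deepest has a pending job. The deepest job is not pending.
Otherwise its depth would be $N_g$, and there would be $N_g+1$ permanently pending jobs. Their strings
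are pairwise incomparable, because a deeper job chooses a longer string after the shallower ones have
been left. At every stage, then, one of these strings would fail to be $g$-blocked, and one of the jobs
would eventually be completed. So the deepest job waits forever. For its module we have
$\tau\sqsubset f$, and $\Delta^f=\xi^\frown0^\omega$ is recursive with $\Delta^f(x)=0$. At no large
stage $s$ do we see $\varphi_{\gamma_g(a,s),s}(x)\conv=0$. Again $\gamma_g(a,s)$ does not converge to an
index for $\Delta^f$.

As $g$ was arbitrary, $f$ is not index guessable.

\smallskip
\noindent\emph{The function $f$ computes no maximal tower.}
We verify Theorem~\ref{thm:total}(ii). Let $F\leq_Tf$ have recursive rows, and choose $e$ with
$\Phi_e^f(\langle n,x\rangle)=F(n,x)$. The watcher $(e,u\restr e)$ is good. Indeed, by (J3) no team
$g\geq e$ kills an initial segment of the string it holds, and (S) deals with the teams $g<e$. By
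Lemma~\ref{lem:watcher}, its strings $\sigma_k$ form a total recursive sequence, and the recursive
function
\[
   h(n,x)=\Phi_e^{\sigma_{\langle n,x\rangle}}(\langle n,x\rangle)
\]
agrees with $F(n,x)$ for each $n$ and almost all $x$.

\smallskip
\noindent\emph{The function $f$ is recursive in a 1-generic set.}
By Theorem~\ref{thm:criterion}, it suffices to show that no $W_m$ is $\Sigma^0_1$-dense in $f$. Let $r$
be the final base of $P_m$. If $P_m$ acts after its last initialization, then by (P) the string to which
it moves is an initial segment of $f$. So $W_m$ contains an initial segment of $f$, and we are done.

Otherwise, choose $s_0$ so large that (S) holds for $e=m$ from stage $s_0$ on, and every member of
\[
   S=\bigl\{f_s\restr\min\{s,b_m(s)\}:s\geq s_0\bigr\}
\]
extends $f\restr r$. The set $S$ is r.e., and it is dense in $f$ because $f_s\to f$ and $b_m(s)\to\infty$.
Each of its members is a visited string which, from some stage on, has no initial segment killed by a team
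$g<m$. If one of them extended a member of $W_m$, then $P_m$ would need attention at all large stages, and
would act. Hence $S$ contains no extension of a member of $W_m$, and $W_m$ is not $\Sigma^0_1$-dense in $f$.
\end{proof}

\begin{corollary}\label{cor:main}
There is a set which computes no maximal tower and is not index guessable, and there is an index guessable
set which is not recursive in any 1-generic set. Consequently, none of the implications in
\eqref{eq:chain} can be reversed.
\end{corollary}

\begin{proof}
Take the graphs of the functions given by Theorems~\ref{thm:second} and~\ref{thm:first}, respectively. They
refute the converses of the second and the first implication. The third is strict by \cite{LMNS}.
\end{proof}

\end{document}
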